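\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\Mx}{\mathbb{M}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Vacuum islands in compressible MHD]{On vacuum islands in compressible magnetohydrodynamics without resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the viscous compressible MHD equations with zero resistivity. We prove that a planar solution breaks down in finite time whenever a closed magnetic field line of the initial data bounds a disc of vacuum. No symmetry or size condition is imposed, whereas the earlier result of this kind requires radial symmetry. Breakdown also occurs with heat conduction, and for axisymmetric poloidal flows in a three-dimensional toroidal vessel.
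\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is concerned with the equations of a viscous, compressible and perfectly conducting gas:
\begin{align}\label{mhd}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\dv(\Sv+\Mx),\\
\partial_tB=\nabla\times(u\times B),\qquad \dv B=0,\\
(\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0),
\end{cases}
\end{align}
posed in a domain $\Omega$ of dimension $d=2$ or $3$, with $u=0$ on $\partial\Omega$. The unknowns are the density $\rho\ge0$, the velocity $u$ and the magnetic field $B$. The viscous and magnetic stresses are
\begin{align*}
\Sv=\mu(\nabla u+\nabla u^T)+\lambda(\dv u)I,\qquad \Mx=B\otimes B-\tfrac12|B|^2I,
\end{align*}
where $\mu>0$ and $2\mu+d\lambda\ge0$. Except in Theorem \ref{thm3}, the pressure is $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$.

The system degenerates where $\rho=0$. Inertia and pressure disappear there, and the second equation becomes
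\begin{align}\label{balance}
\dv(\Sv+\Mx)=0.
\end{align}
This is an elliptic equation for $u$, so the field lines are carried by a velocity which depends on them nonlocally. Magnetic tension pulls a closed field line inward, and if the line surrounds no gas, then no pressure can build up to stop it. For the relaxation of magnetic fields in very tenuous media see Bajer and Moffatt \cite{BM}.

Local strong solutions with vacuum were constructed by Cho, Choe and Kim \cite{CCK} for $B=0$. For the non-resistive MHD system we refer to Fan and Yu \cite{FY} and Zhu \cite{Zh} in three dimensions, and to Huang, Xin and Yan \cite{HXY} in bounded planar domains. Global classical solutions with vacuum and small energy are known when $B=0$ \cite{HLX} and when the resistivity is positive \cite{LXZ}. Without resistivity, Wu and Wu \cite{WW} obtained global planar solutions near a uniform state. For $B=0$ and $\lambda=\rho^\beta$, the model of Vaigant and Kazhikhov \cite{VK}, large periodic planar solutions with vacuum are global if $\beta>4/3$ \cite{HL}.

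In the opposite direction, Xin \cite{Xin} proved blowup for the compressible Navier--Stokes equations with compactly supported density and no heat conduction; see also Cho and Jin \cite{CJ} and Xin and Yan \cite{XY}. These results concern gas surrounded by vacuum. Imploding solutions were constructed by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, and without radial symmetry in \cite{CGSS}. They have $B=0$ and require restrictions on $\gamma$ and specially prepared data. The work closest to ours is \cite{HXY}. There it is proved that a \emph{radially symmetric} planar solution of \eqref{mhd} blows up if the initial vacuum contains a centered disc carrying nonzero total flux. The proof bounds the dissipation from below by integrating \eqref{balance} in the radial variable. To our knowledge it has remained open whether this singularity survives without the symmetry. The difficulty is that the vacuum region may then become arbitrarily thin and twisted, while the lower bound must not depend on its shape. We settle this question here.

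On the analytic side, the planar magnetic stress is the Hopf differential of the flux function, and it is divergence free exactly when this differential is holomorphic. Complex variables have long been used in this setting, for instance by Syrovatskii \cite{Sy}. It is classical that a holomorphic quadratic differential on a disc has no closed trajectory \cite{St}. Our main estimate, Proposition \ref{prop1}, is a quantitative form of this fact, valid on every bounded simply connected domain.

We follow the scheme by which Li and Zhang \cite[Section 4]{LZ} proved blowup for an aggregation equation with degenerate diffusion. As long as their solution is smooth, its vacuum set is carried by characteristics and does not feel the diffusion. A conserved quantity, the mass, then gives a time-independent lower bound for the speed at which the attraction contracts the support, and this cannot go on forever. In our problem the conserved quantity is the magnetic flux trapped in the vacuum. It bounds the viscous stress from below, and the dissipation eventually exceeds the available energy. Section 2 contains the estimate for the stress. Section 3 treats the barotropic system and Section 4 the heat-conducting one.

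We work in two geometries.
\begin{itemize}
\item[(P)] $\Omega$ is a smooth bounded planar domain, $\T^2$ or $\R^2$, and $u,B$ are planar vector fields. We put $\Omega'=\Omega$ and $k=0$.
\item[(A)] $\Omega\subset\R^3$ is obtained by rotating a smooth bounded domain $\Omega'$, whose closure lies in the half-plane $\{r>0\}$, about the $z$-axis. The solution is axisymmetric and $u,B$ have no angular component. We put $(x_1,x_2)=(r,z)$ and $k=1$.
\end{itemize}
We call a solution \emph{regular} on $[0,T)$ if the following hold for every $T'<T$.
\begin{itemize}
\item[(R1)] $u\in L^1(0,T';W^{1,\infty}(\Omega))$, and $\rho,B$ are bounded and continuous on $[0,T']\times\Omega$.
\item[(R2)] The equations hold in the sense of distributions.
\item[(R3)] With $E=\int_\Omega(\frac12\rho|u|^2+\frac{P}{\gamma-1}+\frac12|B|^2)\,dx$ and $E_0=E(0)<\infty$,
\begin{align*}
E(t)+\mu\int_0^t\|\nabla u\|_2^2\,ds\le E_0,\qquad 0\le t\le T'.
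\end{align*}
\end{itemize}

On a simply connected domain $U\subset\Omega'$ we can write
\begin{align*}
B=\sigma\nabla^\perp\psi,\qquad \sigma=x_1^{-k},\qquad\nabla^\perp=(-\partial_2,\partial_1),
\end{align*}
and we call $\psi$ the flux function. We say that $\psi$ has a \emph{peak of height} $\Psi>0$ in $U$ if, after a constant has been added, $\{\psi\ge0\}$ is a compact subset of $U$ and $\max\psi=\Psi$. A \emph{vacuum island} of height $\Psi$ is a bounded simply connected domain $U_0\subset\Omega'$ on which $\rho_0=0$ and in which the flux function of $B_0$ or of $-B_0$ has a peak of height $\Psi$. For example, any disc of vacuum bounded by a closed field line is a vacuum island, because the flux function is constant on its boundary and not constant inside. We set
\begin{align*}
\Gamma=\frac{\Psi^4}{\Psi^2+E_0}.
\end{align*}

Our first theorem shows that a vacuum island in the plane always leads to breakdown.

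\begin{thm}[Breakdown without symmetry]\label{thm1}
In case {\rm(P)}, let $(\rho,u,B)$ be a regular solution on $[0,T)$ whose initial data have a vacuum island $U_0$ of height $\Psi$. Then $T<\infty$. More precisely, with $C=C(\mu,\lambda)$,
\begin{align}\label{life1}
T\le \frac{2\mu|U_0|}{E_0}\exp\Bigl(\frac{CE_0^2}{\Gamma^2}\Bigr).
\end{align}
If $\Omega$ has finite area, then also $T\le C|\Omega|E_0/\Gamma^2$.
\end{thm}

\begin{rem}
Nothing is assumed about the size of the data or about the density outside $U_0$, and the island condition is stable under uniformly small perturbations of $B_0$. For radial data it holds as soon as the azimuthal field is not identically zero in a centered vacuum disc. The viscosity enters the proof only through (R3) and the bound $|\Sv|\le C|\nabla u|$ in the vacuum. Hence the theorem also holds for $\lambda=\rho^\beta$, in contrast with the global regularity of \cite{HL} for $B=0$.
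\end{rem}

The second theorem gives three-dimensional solutions of finite energy which break down for the same reason.

\begin{thm}[Breakdown in a toroidal vessel]\label{thm2}
In case {\rm(A)}, let $(\rho,u,B)$ be a regular solution on $[0,T)$ whose initial data have a vacuum island of height $\Psi$. Then $T\le CE_0/\Gamma^2$, where $C=C(\Omega,\mu,\lambda)$.
\end{thm}

\begin{rem}
The local existence theorems quoted above require the compatibility condition $\dv(\Sv+\Mx)-\nabla P=\sqrt{\rho_0}\,f$ at $t=0$, with $f\in L^2$. For given smooth $\rho_0,B_0$ in a bounded domain it can be met with $f=0$ by solving a Lam\'e system for $u_0$. The resulting strong solutions are regular in our sense, so in the presence of a vacuum island their maximal lifespan is finite. Our proofs do not use the existence theory. They give no information on the shape of the singularity.
\end{rem}

When there is no gas at all, every nontrivial confined field breaks down.

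\begin{cor}\label{cor1}
Let $\Omega'$ be bounded and simply connected, let $\rho_0\equiv0$, and let $B_0\not\equiv0$ be continuous up to the boundary and tangent to it. Then in both cases {\rm(P)} and {\rm(A)} there is no regular solution on $[0,\infty)$.
\end{cor}

Finally, heat conduction does not prevent the singularity. Take $P=\rho\theta$ and add the equation
\begin{align}\label{heat}
c_v\bigl(\partial_t(\rho\theta)+\dv(\rho\theta u)\bigr)+P\dv u=\kappa\Delta\theta+\Sv:\nabla u,
\end{align}
with $c_v,\kappa>0$ and $\partial_n\theta=0$ on $\partial\Omega$. For this system we replace (R3) by the following condition.
\begin{itemize}
\item[(R3$'$)] $\theta$ is continuous and positive on $[0,T']\times\overline\Omega$, and $\nabla\theta\in L^2((0,T')\times\Omega)$. The total energy $\int_\Omega(\frac12\rho|u|^2+c_v\rho\theta+\frac12|B|^2)\,dx$ does not exceed its initial value $E_0$. The entropy $S=\int_\Omega\rho(c_v\log\theta-\log\rho)\,dx$ satisfies
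\begin{align*}
S(t)\ge S(0)+\int_0^t\Sigma\,ds,\qquad \Sigma=\int_\Omega\Bigl(\frac{\Sv:\nabla u}{\theta}+\kappa|\nabla\log\theta|^2\Bigr)dx.
\end{align*}
\end{itemize}
Classical solutions with positive temperature satisfy both relations with equality.

\begin{thm}[Breakdown with heat conduction]\label{thm3}
In case {\rm(P)}, let $\Omega$ be bounded or equal to $\T^2$. Let $(\rho,u,\theta,B)$ be a regular solution of \eqref{mhd}, \eqref{heat} on $[0,T)$. If $\rho_0\not\equiv0$ and the initial data have a vacuum island, then $T<\infty$.
\end{thm}

\begin{rem}
The island has to be simply connected. In the unit disc, let $J(r)$ be smooth and nondecreasing, equal to $r^2$ near $0$ and constant for $r\ge\frac12$. Then $u=0$, $B=r^{-1}J(r)e_\phi$ and $P=\int_r^1s^{-2}JJ'\,ds$ form a stationary regular solution whose vacuum annulus is filled with closed field lines. A third component of $B$ cannot be allowed in general either. The Bessel field $J_1(r)e_\phi+J_0(r)e_3$ equals its own curl, so it is stationary with $\rho=0$ and $u=0$.
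\end{rem}

\textbf{Notations.} We identify $(x_1,x_2)$ with $\zeta=x_1+ix_2$ and write $\partial=\frac12(\partial_1-i\partial_2)$, $\db=\frac12(\partial_1+i\partial_2)$. For planar vectors, $\widehat V=V_1-iV_2$ and $V\wedge W=V_1W_2-V_2W_1$. The area of a planar set $U$ is $|U|$, and $\|\cdot\|_p$ is the $L^p$ norm. On $\T^2$ we lift simply connected domains to the plane. Since $B\mapsto-B$ is a symmetry of the equations, we assume from now on that it is the flux function of $B_0$ which has a peak.

\section{The force balance in vacuum and a bound for the stress}

Put
\begin{align*}
Q=(\partial_1\psi-i\partial_2\psi)^2,\qquad G(w)=k\,\frac{w+|w|}{2x_1}\quad(w\in\C).
\end{align*}
We shall see in Section 3 that \eqref{balance} takes the form
\begin{align}\label{hopf}
\db Q-G(Q)=\db s_1+\partial s_2+k\,s_3,
\end{align}
where $s=(s_1,s_2,s_3)$ is bounded pointwise by the viscous stress. The aim of this section is the following estimate.

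\begin{prop}[Lower bound for the stress]\label{prop1}
Let $U\subset\R^2$ be a bounded simply connected domain. Suppose that either $k=0$ and $1<p<\infty$, or $k=1$, $p=2$ and $U\subset\Omega'$. Let $\psi\in C^1(U)$ have bounded gradient and a peak of height $\Psi$ in $U$. If \eqref{hopf} holds in $\mathcal D'(U)$ with $s\in L^p(U)$, then
\begin{align}\label{main}
|U|^{1-\frac1p}\|s\|_{L^p(U)}\ge c\,\frac{\Psi^4}{\Psi^2+\int_U|\nabla\psi|^2dx}.
\end{align}
The constant $c>0$ depends only on $p$ if $k=0$, and only on $\Omega'$ if $k=1$.
\end{prop}

Throughout this section $U$, $k$, $p$ are as in the proposition. We use four classical results.

\begin{itemize}
\item[(F1)] The Beurling transform $\mathcal B$ is bounded on $L^p(\C)$ for $1<p<\infty$, and $\db\mathcal Bf=\partial f$. If $f$ is bounded with compact support, its Cauchy transform $\mathcal Cf$ lies in $W^{1,q}_{loc}$ for all $q<\infty$, and $\db\mathcal Cf=f$ \cite{AIM}.
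\item[(F2)] For $\tau>0$, the operator $\db$ has a linear right inverse on $L^2(U,e^{-\tau|\zeta|^2}dx)$ of norm at most $\tau^{-1/2}$ \cite{Ho}.
\item[(F3)] If $\nu$ is measurable and $\|\nu\|_\infty<1$, there is an orientation preserving quasiconformal homeomorphism $F$ of $\C$ with $\db F=\nu\,\partial F$. It is a smooth diffeomorphism on every open set where $\nu$ is smooth \cite{AB,AIM}.
\item[(F4)] If $D$ is a smooth Jordan domain and $q$ is holomorphic near $\overline D$, then $4\pi\int_D|q|\le(\int_{\partial D}|q|^{1/2}|dw|)^2$ \cite{Ca,BR}.
\end{itemize}

\subsection{Approximation by an exact equilibrium}
We first correct $Q$ to a solution of the homogeneous equation.

\begin{lem}\label{lem1}
There is $H\in L^p(U)$ such that
\begin{align}\label{eqH}
\db H=G(H)\quad\text{in }U
\end{align}
and $\|Q-H\|_{L^p(U)}\le C\|s\|_{L^p(U)}$. Here $C$ depends only on $p$ if $k=0$, and only on $\Omega'$ if $k=1$.
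\end{lem}

\begin{proof}
Extend $s$ by zero and put $\Rm_0=s_1+\mathcal Bs_2$. By (F1), $\db\Rm_0=\db s_1+\partial s_2$ and $\|\Rm_0\|_p\le C\|s\|_p$. If $k=0$, take $H=Q-\Rm_0$.

Let $k=1$ and $r_0=\inf_{\Omega'}x_1>0$. Then $G$ is Lipschitz in $w$ with constant $1/r_0$. Let $\mathcal K$ be the right inverse in (F2) with $\tau=4/r_0^2$, and let $\|\cdot\|$ be the corresponding weighted norm. The map
\begin{align*}
\Rm_1\longmapsto\mathcal K\bigl[G(Q)-G(Q-\Rm_0-\Rm_1)+s_3\bigr]
\end{align*}
is a contraction with constant $\frac12$. Its fixed point satisfies $\|\Rm_1\|\le\|\Rm_0\|+r_0\|s_3\|$. By \eqref{hopf}, $H=Q-\Rm_0-\Rm_1$ solves \eqref{eqH}. The weighted norm is equivalent to the $L^2(U)$ norm with constants depending only on $\Omega'$, which gives the estimate.
\end{proof}

The solutions of \eqref{eqH} behave like holomorphic functions. The first assertion below is the similarity principle of Bers and Vekua \cite{Ve}.

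\begin{lem}\label{lem2}
Let $H\in L^p(U)$ solve \eqref{eqH}, with $H\not\equiv0$. Then $H=e^{v}H_0$, where $v$ is continuous and $H_0$ is holomorphic. In particular the zero set $Z$ of $H$ is discrete in $U$. On $U\setminus Z$ the local square roots $g$ of $H$ are smooth, and the forms
\begin{align*}
\alpha=\re(g\,d\zeta),\qquad\beta=\sigma\im(g\,d\zeta)
\end{align*}
are closed.
\end{lem}

\begin{proof}
If $k=0$, then $H$ is holomorphic by Weyl's lemma and all assertions are clear. If $k=1$, then $H\in W^{1,2}_{loc}$ and $\db H=bH$ with $|b|\le1/r_0$. With $v=\mathcal C(b1_U)$ we get $\db(e^{-v}H)=0$, which proves the factorization. Away from $Z$ we divide \eqref{eqH} by $2g$ and obtain $\db g=\re g/(2x_1)$. Thus $g$ is smooth by elliptic regularity. Write $g=\widehat V$. The imaginary and real parts of the last equation are $\partial_1V_2=\partial_2V_1$ and $\dv V=V_1/x_1$. The second says that $\dv(\sigma V)=0$. These are the closedness conditions for $\alpha=V_1dx_1+V_2dx_2$ and $\beta=\sigma(V_1dx_2-V_2dx_1)$.
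\end{proof}

From now on $V$ denotes the vector field with $\widehat V^2=H$. It is defined only up to sign, but the expressions in which it appears do not depend on the sign.

\subsection{An anisotropic Sobolev inequality}
The next lemma is the only place where simple connectivity is used in this section. Its right side is a product, and in our application the first factor will be small. We derive it from (F4) by stretching the flat metric of $H$ in one direction, as is done in Teichm\"uller theory.

\begin{lem}\label{lem3}
Let $H$ be as in Lemma \ref{lem2}. For every Lipschitz function $f$ with compact support in $U$,
\begin{align}\label{sob}
\pi\int_Uf^2\sigma|H|\,dx\le\int_U|\nabla f\wedge V|\,dx\ \int_U\sigma|\nabla f\cdot V|\,dx.
\end{align}
\end{lem}

\begin{proof}
Since $|V|=|H|^{1/2}$ is continuous, we may assume by mollification that $f\in C_c^\infty(U)$. Denote the two integrals on the right by $Y_1$ and $Y_2$, and fix $\ell>0$.

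\texttt{Step 1}: The stretched differential. On $U\setminus Z$ consider the closed form, defined up to sign,
\begin{align*}
\omega=\ell\alpha+i\beta=\frac{\ell+\sigma}{2}\,g\,(d\zeta+\nu\,d\bar\zeta),\qquad \nu=\frac{\ell-\sigma}{\ell+\sigma}\,\frac{|H|}{H}.
\end{align*}
The coefficient $\nu$ is single valued and smooth on $U\setminus Z$, and $\sup|\nu|<1$. Extend it by zero and take $F$ from (F3). Since $dF=\partial F\,(d\zeta+\nu\,d\bar\zeta)$, we have locally $\omega=F^*(h\,dw)$ with $h$ smooth and nonzero. As $\omega$ is closed, $h$ is holomorphic. Hence $q=h^2$ is a single valued holomorphic function on $F(U\setminus Z)$. For measurable $D\subset U$,
\begin{align}\label{area}
\int_{F(D\setminus Z)}|q|=\ell\int_{D\setminus Z}\alpha\wedge\beta=\ell\int_D\sigma|H|\,dx.
\end{align}

\texttt{Step 2}: $q$ extends holomorphically to $F(U)$. Let $\zeta_0\in Z$ be a zero of $H_0$ of order $n\ge1$. By \eqref{area}, $q$ is integrable near $F(\zeta_0)$. So it is meromorphic there, of some order $n'\ge-1$. Let $\chi$ be a small positively oriented circle around $\zeta_0$. The loop
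\begin{align*}
\omega(\chi')^2=\Bigl(\frac{\ell+\sigma}2\Bigr)^2H(\chi)\,(\chi')^2\Bigl(1+\nu\,\frac{\overline{\chi'}}{\chi'}\Bigr)^2
\end{align*}
winds $n+2$ times around the origin, because $|\nu|<1$. The same loop equals $q(\tilde\chi)(\tilde\chi')^2$, where $\tilde\chi=F\circ\chi$ is a smooth positively oriented Jordan curve around $F(\zeta_0)$. By the theorem of turning tangents, it winds $n'+2$ times. Therefore $n'=n\ge1$ and the singularity is removable.

\texttt{Step 3}: Conclusion. For almost every $y>0$, the set $\{|f|=y\}$ is a finite union of disjoint smooth Jordan curves which avoid $Z$. Their interiors $D_j$ cover $\{|f|>y\}$. Since $U$ is simply connected, $\overline{D_j}\subset U$. We apply (F4) to $q$ on each $F(D_j)$, use \eqref{area}, and sum. This gives
\begin{align*}
\Bigl(4\pi\ell\int_{\{|f|>y\}}\sigma|H|\,dx\Bigr)^{1/2}\le\int_{\{|f|=y\}}|\omega|\le\int_{\{|f|=y\}}(\ell|\alpha|+|\beta|).
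\end{align*}
On a unit tangent vector to the level set, $|\alpha|=|\nabla f\wedge V|/|\nabla f|$ and $|\beta|=\sigma|\nabla f\cdot V|/|\nabla f|$. Integrate in $y$, using Minkowski's inequality on the left and the coarea formula on the right. We obtain
\begin{align*}
4\pi\ell\int_Uf^2\sigma|H|\,dx\le(\ell Y_1+Y_2)^2.
\end{align*}
Since $\inf_{\ell>0}(\ell Y_1+Y_2)^2/(4\ell)=Y_1Y_2$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}
We run an iteration of De Giorgi type on the superlevel sets of $\psi$. Equation \eqref{hopf} is preserved when $\psi$ is divided by $\Psi$ and $s$ by $\Psi^2$, so we may assume $\Psi=1$. Thus $\{\psi\ge0\}$ is compact in $U$ and $\max\psi=1$. Take $H$ from Lemma \ref{lem1} and put $\Rm=Q-H$, $m=1-\frac1p$ and $\Lambda=\sup_U\sigma/\inf_U\sigma$. For $y\ge0$ define
\begin{align*}
A(y)=|\{\psi>y\}|,\quad I(y)=\int_{\{\psi>y\}}|\nabla\psi|^2dx,\quad \eta(y)=\|\Rm\|_{L^p(U)}A(y)^m.
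\end{align*}
By H\"older's inequality, $\int_{\{\psi>y\}}|\Rm|\,dx\le\eta(y)$.

\texttt{Step 1}: Two recursive inequalities. We have $|Q|=|\nabla\psi|^2$ and $|\Rm|=|\nabla\psi-V|\,|\nabla\psi+V|$. Consequently
\begin{align}\label{point}
2|\nabla\psi\wedge V|=|(\nabla\psi-V)\wedge(\nabla\psi+V)|\le|\Rm|.
\end{align}
Also $|\nabla\psi\cdot V|\le\frac12(|Q|+|H|)\le|Q|+|\Rm|$. For $\delta>0$, apply Lemma \ref{lem3} to $f=\min\{(\psi-y)_+,\delta\}$. We get
\begin{align*}
\delta^2\int_{\{\psi>y+\delta\}}|H|\,dx\le\Lambda\,\eta(y)\bigl(I(y)+\eta(y)\bigr),
\end{align*}
which is also true if $H\equiv0$. Since $|Q|\le|H|+|\Rm|$, it follows that
\begin{align}\label{rec1}
I(y+\delta)\le\eta(y)\Bigl(1+\Lambda\,\frac{I(y)+\eta(y)}{\delta^2}\Bigr).
\end{align}
The usual planar Sobolev inequality $\|f\|_2\le\|\nabla f\|_1$, applied to the same $f$, gives $\delta^2A(y+\delta)\le A(y)I(y)$. Hence
\begin{align}\label{rec2}
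\eta(y+\delta)\le\eta(y)\Bigl(\frac{I(y)}{\delta^2}\Bigr)^m.
\end{align}

\texttt{Step 2}: Iteration. Put $\vartheta=4^{-1/m}$, $\vartheta'=\vartheta/(12\Lambda)$ and $c_0=\vartheta/(2000\Lambda)$. We claim that
\begin{align}\label{claim}
\eta(0)\bigl(1+I(0)\bigr)>c_0.
\end{align}
Suppose not. Let $y_0=0$, $\delta_j=2^{-j-2}$ and $y_{j+1}=y_j+\delta_j$, so that $y_j\uparrow\frac12$. Write $I_j=I(y_j)$ and $\eta_j=\eta(y_j)$. We show by induction that
\begin{align}\label{ind}
I_j\le\vartheta\delta_j^2,\qquad\eta_j\le\vartheta'\delta_j^2\qquad(j\ge1).
\end{align}
We have $\eta_1\le\eta_0\le c_0<1$, and \eqref{rec1} gives $I_1\le c_0+16\Lambda c_0\le17\Lambda c_0$. Since $\delta_1^2=1/64$, this proves \eqref{ind} for $j=1$. If \eqref{ind} holds for $j$, then by \eqref{rec2} and \eqref{rec1},
\begin{align*}
\eta_{j+1}&\le\vartheta^m\eta_j=\tfrac14\eta_j\le\vartheta'\delta_{j+1}^2,\\
I_{j+1}&\le\eta_j\bigl(1+\Lambda(\vartheta+\vartheta')\bigr)\le3\Lambda\vartheta'\delta_j^2=\vartheta\delta_{j+1}^2.
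\end{align*}
This completes the induction. Letting $j\to\infty$ we find $I(\frac12)=0$. So the compactly supported function $(\psi-\frac12)_+$ has zero gradient and must vanish, contrary to $\max\psi=1$.

Thus \eqref{claim} holds. By Lemma \ref{lem1}, $\eta(0)\le C|U|^m\|s\|_{L^p(U)}$, and \eqref{main} follows. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We regard $u$ as a vector field on $\Omega'$ and define the characteristics by
\begin{align*}
\frac{d}{dt}X(t,\xi)=u(t,X(t,\xi)),\qquad X(0,\xi)=\xi.
\end{align*}
By (R1) and the boundary condition, each $X(t,\cdot)$ is a bi-Lipschitz homeomorphism of $\Omega'$. Put $U(t)=X(t,U_0)$. The next two lemmas use only (R1), (R2) and the bound $\|B(t)\|_2^2\le2E_0$. They therefore apply to the heat-conducting system as well.

\begin{lem}[Transport of the island]\label{lem4}
For $0\le t<T$, the set $U(t)$ is a bounded simply connected domain, and:
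\begin{enumerate}
\item $\rho(t)=0$ on $U(t)$;
\item the flux function $\psi(t)$ of $B(t)$ has a peak of height $\Psi$ in $U(t)$;
\item for almost every $t$, \eqref{balance} holds in the sense of distributions on $U(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
The topological assertion holds because $X(t,\cdot)$ is a homeomorphism of $\Omega'$ with bounded displacement. The continuity equation with Lipschitz velocity has a unique bounded solution, namely the push-forward of the initial mass by the flow. This gives (1).

Let $\mathcal U=\{(t,x):0\le t<T,\ x\in U(t)\}$. This set is homeomorphic to $[0,T)\times U_0$, hence simply connected. In both geometries, the equations for $b=B/\sigma$ read
\begin{align*}
\partial_1b_1+\partial_2b_2=0,\qquad\partial_tb=\nabla^\perp(u_2b_1-u_1b_2).
\end{align*}
They say that the form $b_2\,dx_1-b_1\,dx_2+(u_2b_1-u_1b_2)\,dt$ is closed. Its primitive $\psi$ on $\mathcal U$ is continuous, is $C^1$ in $x$, and satisfies
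\begin{align*}
b=\nabla^\perp\psi,\qquad\partial_t\psi+u\cdot\nabla\psi=0.
\end{align*}
Hence $\psi(t,X(t,\xi))=\psi(0,\xi)$, as one checks by mollifying in $x$. This gives (2).

By (1), all terms on the left of the momentum equation vanish in $\mathcal U$. Testing with products of a function of $t$ and a vector field from a countable dense family, we obtain (3).
\end{proof}

\begin{lem}[Persistent stress]\label{lem5}
Let $1<p<\infty$ in case {\rm(P)} and $p=2$ in case {\rm(A)}. For almost every $t\in(0,T)$,
\begin{align}\label{stress}
|U(t)|^{1-\frac1p}\|\Sv(t)\|_{L^p(U(t))}\ge c\,\Gamma.
\end{align}
The constant $c>0$ depends only on $p$ in case {\rm(P)}, and only on $\Omega'$ in case {\rm(A)}.
\end{lem}

\begin{proof}
Let $\dv'$ be the divergence in the variables $(x_1,x_2)$. For a symmetric $2\times2$ matrix field $N$, a direct computation gives
\begin{align}\label{cplx}
\widehat{\dv'N}=\db\,(N_{11}-N_{22}-2iN_{12})+\partial\,(N_{11}+N_{22}).
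\end{align}
Let $N_\psi=\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2I$. Then $\widehat{\dv'N_\psi}=\db Q$ and $\widehat{N_\psi e_1}=Q/2$.

In case (P) we have $\Mx=-N_\psi$. So \eqref{balance} and \eqref{cplx} give \eqref{hopf} with $s_3=0$ and $|s|\le C|\Sv|$.

In case (A), each of the tensors $\mathbb L=\Sv$ and $\mathbb L=\Mx$ consists of a block $\mathbb L'$ in the $(r,z)$-plane and an angular entry $\mathbb L_{\phi\phi}$. For such tensors,
\begin{align*}
r^2\dv\mathbb L=\dv'(r^2\mathbb L')-r\,\mathbb L'e_1-r\,\mathbb L_{\phi\phi}e_1.
\end{align*}
Since $r^2\Mx'=-N_\psi$ and $r^2\Mx_{\phi\phi}=-|Q|/2$, we find
\begin{align*}
\widehat{r^2\dv\Mx}=-\db Q+\frac{Q+|Q|}{2r}=-\db Q+G(Q).
\end{align*}
Applying the same formula and \eqref{cplx} to $\Sv$, we again obtain \eqref{hopf}, with $|s|\le C(\Omega')|\Sv|$.

In both cases $\int_{U(t)}|\nabla\psi|^2dx\le CE_0$. The lemma now follows from Lemma \ref{lem4} and Proposition \ref{prop1}.
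\end{proof}

We can now compare the dissipation with the available energy.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Take $p=2$ in \eqref{stress} and use $|\Sv|\le C|\nabla u|$. For almost every $t$ we get $\|\nabla u(t)\|_2^2\ge c\,\Gamma^2/|U(t)|$. Hence, by (R3),
\begin{align}\label{budget}
c\,\Gamma^2\int_0^T\frac{dt}{|U(t)|}\le\frac{E_0}{\mu}.
\end{align}
If $\Omega'$ has finite area, then $|U(t)|\le|\Omega'|$. This proves Theorem \ref{thm2} and the last assertion of Theorem \ref{thm1}.

In the general planar case,
\begin{align*}
\frac{d}{dt}|U(t)|=\int_{U(t)}\dv u\,dx\le\sqrt2\,|U(t)|^{1/2}\|\nabla u\|_2.
\end{align*}
By the Cauchy--Schwarz inequality in time and (R3),
\begin{align*}
|U(t)|^{1/2}\le|U_0|^{1/2}+\Bigl(\frac{tE_0}{2\mu}\Bigr)^{1/2},
\end{align*}
so that $|U(t)|\le2|U_0|+tE_0/\mu$. Inserting this in \eqref{budget} gives
\begin{align*}
c\,\Gamma^2\,\frac{\mu}{E_0}\log\Bigl(1+\frac{TE_0}{2\mu|U_0|}\Bigr)\le\frac{E_0}{\mu},
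\end{align*}
which implies \eqref{life1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The flux function of $B_0$ is constant on the connected curve $\partial\Omega'$ and is not constant in $\Omega'$. Thus $\Omega'$ itself is a vacuum island, and Theorem \ref{thm1} or Theorem \ref{thm2} applies.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

The energy no longer controls the dissipation, since viscous heat stays in the system. We use the entropy instead, and show that its production rate $\Sigma$ is bounded below. In this section the constants may depend on $\Omega$, the coefficients and the initial data, but not on $t$ or $T$.

\texttt{Step 1}: Bounds for the entropy. Since $\log\theta\le\theta$, we have $c_v\int\rho\log\theta\,dx\le E_0$. Together with $-\rho\log\rho\le1$ and $S(t)\ge S(0)$, this gives
\begin{align}\label{ent}
S(t)\le E_0+|\Omega|,\qquad\int_\Omega\rho\log\rho\,dx\le E_0-S(0).
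\end{align}

\texttt{Step 2}: A bound for the temperature. Fix a time at which \eqref{stress} holds with $p=\frac32$, and suppose that $\Sigma(t)\le\kappa$. Then $\|\nabla\log\theta\|_2\le1$. Let $L$ be the mean value of $\log\theta$ over $\Omega$ and put $w=L-\log\theta$. By the Poincar\'e inequality and Trudinger's inequality \cite{Tr}, functions of mean zero on $\Omega$ with $\|\nabla w\|_2\le1$ satisfy
\begin{align}\label{trud}
\int_\Omega e^{3|w|}dx\le C(\Omega).
\end{align}
The mass $m_0=\int\rho\,dx$ is conserved and positive. Young's inequality $\rho w\le\rho\log\rho+e^w$, together with \eqref{ent} and \eqref{trud}, yields
\begin{align*}
m_0L=\int_\Omega\rho\log\theta\,dx+\int_\Omega\rho w\,dx\le C.
\end{align*}
Hence $L\le C$. Since $\theta=e^{L-w}$, \eqref{trud} now gives $\|\theta\|_3\le C$.

\texttt{Step 3}: A lower bound for $\Sigma$. Splitting $\Sv$ into its trace and its traceless part, we see that
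\begin{align*}
|\Sv|^2\le2\max\{\mu,\mu+\lambda\}\,\Sv:\nabla u.
\end{align*}
At the time fixed in Step 2, Lemma \ref{lem5} and H\"older's inequality therefore give
\begin{align*}
c\,\Gamma^2|\Omega|^{-2/3}\le\|\Sv\|_{3/2}^2\le\|\theta\|_3\int_\Omega\frac{|\Sv|^2}{\theta}\,dx\le C\,\Sigma(t).
\end{align*}
Thus there is $c_1>0$ such that $\Sigma(t)\ge\min\{\kappa,c_1\}$ for almost every $t\in(0,T)$. By (R3$'$) and \eqref{ent},
\begin{align*}
T\min\{\kappa,c_1\}\le E_0+|\Omega|-S(0),
\end{align*}
and so $T<\infty$. \qed

\end{document}
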